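\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf On an Age-structured Epidemic Model\\[4pt] with Arbitrary Life Span Distribution}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Kermack--McKendrick model with births, deaths and permanent immunity, without assuming that the life span is exponentially distributed. We prove that the disease free equilibrium is globally stable when $R_0\le1$ and that the endemic equilibrium is globally stable when $R_0>1$. This answers a question left open by Breda, Diekmann, de Graaf, Pugliese and Vermiglio. The theorem extends to several groups with age-dependent susceptibility and non-separable contacts, under the condition that Inaba introduced in 1990 to obtain uniqueness. We also show that this condition cannot be dropped. The proof passes to a limit problem by adding up the compartments, and then uses a monotone sublinear map, a Lyapunov functional and a persistence estimate.
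\end{abstract}

\section{Introduction}

Consider an infection that gives permanent immunity, in a population with constant birth rate $B$. Let $F(a)$ be the probability of surviving to age $a$, and let $A(\tau)$ be the infectivity $\tau$ units of time after infection. The force of infection then satisfies the renewal equation (see \cite{breda})
\begin{equation}\label{KM}
\lambda(t)=B\int_0^\infty\!\!\int_0^\infty A(\tau)F(b+\tau)\,\lambda(t-\tau)\exp\Big(-\int_{t-\tau-b}^{t-\tau}\lambda(r)\,dr\Big)\,db\,d\tau .
\end{equation}
It has a positive steady state exactly when $R_0=B\iint A(\tau)F(b+\tau)\,db\,d\tau>1$. For exponential $F$, Magal, McCluskey and Webb \cite{mmw} prove that this state is globally stable (see also \cite{meehan}). Human survival is far from exponential, and for other $F$ much less is known. Andreasen \cite{and93} obtains local stability for the SIR model by an asymptotic expansion for short infectious periods. For general $F$ and $A$, even local stability is left open by Breda et al.\ \cite{breda}.

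When transmission depends on age, Inaba \cite{inaba} proves that the endemic equilibrium of the SIR model is unique under a monotonicity condition, and locally stable under a further restriction. Instability for certain age-dependent transmission rates is reported in \cite{thieme91,and95,kuniya19}. The global stability theorems known to us, by Melnik and Korobeinikov \cite{mk} and by Kuniya, Wang and Inaba \cite{kwi}, require the infectivity and the death rate of an infected individual to be independent of its chronological age. Our aim is to prove global stability for \eqref{KM} with any survival function, and for age-dependent transmission under Inaba's condition.

Let the population consist of $n$ groups. In group $j$, let $S_j(t,b)$ be the density of susceptibles of age $b$. Let $I_j(t,b,\tau)$ be the density of individuals who were infected at age $b$, a time $\tau$ ago, whether they are now latent, infectious or immune. The total age density is $N_j(t,a)=S_j(t,a)+\int_0^aI_j(t,b,a-b)\,db$. The model is
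\begin{equation}\label{main}
\left\{
\begin{array}{l}
(\partial_t+\partial_b)S_j=-\mu_j(b)S_j-\sigma_j(b)\lambda_j(t,b)S_j,\\[4pt]
(\partial_t+\partial_\tau)I_j=-\mu_j(b+\tau)I_j,\\[4pt]
\displaystyle\lambda_i(t,a)=\sum_{j=1}^n\int_0^\infty\!\!\int_0^\infty\beta_{ij}(a,b,\tau)I_j(t,b,\tau)\,db\,d\tau,
\end{array}
\right.
\end{equation}
with boundary conditions
\begin{equation}\label{mainb}
S_j(t,0)=B_j(t):=f_j\Big(\int_0^\infty m_j(a)N_j(t,a)\,da\Big),\qquad I_j(t,b,0)=(\sigma_j\lambda_jS_j)(t,b),
\end{equation}
and nonnegative integrable initial data
\begin{equation}\label{maini}
(S,I)|_{t=0}=w_0=(S_0,I_0).
\end{equation}
Here $\sigma_j$ is the susceptibility and $m_j$ is the fertility. Solutions are understood along characteristics, so the mortality enters only through $F_j(a)=\exp(-\int_0^a\mu_j)$. We take $F_j$ as the datum and allow it to jump, so that a fixed life span is included. Our first two assumptions are:
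\begin{itemize}
\item[(A1)] $F_j\ge0$ is nonincreasing, $F_j(0)=1$ and $0<\int_0^\infty F_j<\infty$. The functions $\sigma_j,m_j,\beta_{ij}$ are nonnegative, bounded and Borel. Moreover $\beta_{ij}\le A_j(\tau)$ for a bounded Borel function $A_j$, and either $\int_0^\infty A_j<\infty$ or $\int_0^\infty aF_j(a)\,da<\infty$.
\item[(A2)] $f_j:\R_+\to\R_+$ is bounded, Lipschitz and nondecreasing, and $f_j(u)/u$ is strictly decreasing. Also $\rho_j:=\int_0^\infty m_jF_j>0$, and $B=f_j(\rho_jB)$ has a positive root $\hat B_j$.
\end{itemize}
Constant birth rates and supercritical Beverton--Holt birth rates satisfy (A2). Put
$$
K_{ij}(a,b,\tau)=\hat B_j\beta_{ij}(a,b,\tau)F_j(b+\tau),\qquad Q_{ij}(a,b)=\int_0^\infty K_{ij}(a,b,\tau)\,d\tau .
$$
The remaining assumptions are irreducibility and monotonicity:
\begin{itemize}
\item[(A3)] There are $\ell_j\in(0,\infty]$ and Borel functions $0\le\underline\beta_{ij}(b,\tau)\le\inf_a\beta_{ij}(a,b,\tau)$ such that $\int_0^{\ell_j}\sigma_j>0$, $Q_{ij}(a,b)=0$ for $b>\ell_j$, and every index is joined to every index, itself included, by a chain of arrows. Here $j\to i$ means that $\int_0^\infty\underline\beta_{ij}(b,\tau)F_j(b+\tau)\,d\tau>0$ for a.e.\ $b<\ell_j$.
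\item[(A4)] $Q_{ij}(a,b)$ is nonincreasing in $b$.
\end{itemize}
Condition (A4) says that a newborn's expected lifetime output of infectivity does not increase if its infection is postponed. It places no restriction on $\sigma_j$. It holds for every $F_j$ if $\beta_{ij}$ does not depend on $b$, and in particular it holds for \eqref{KM}. For the SIR model, where $n=1$ and $\beta=\chi(a,b+\tau)e^{-\gamma\tau}$, it reads
$$
\chi(a,b)F(b)\ge\gamma\int_b^\infty\chi(a,\alpha)F(\alpha)e^{-\gamma(\alpha-b)}\,d\alpha\quad\text{for a.e. }b,
$$
which is the uniqueness condition of \cite{inaba}.

In section 2, we define $R_0$ and prove that the disease free equilibrium $E_1$ is globally asymptotically stable if $R_0\le1$ (Theorem \ref{th_less}). Section 3 contains the main result: under (A1)--(A4), if $R_0>1$ there is a unique endemic equilibrium $E_2$, and it is globally asymptotically stable (Theorem \ref{th_main}). Corollary \ref{cor} states this for \eqref{KM}.

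The plan of the proof is taken from the work of Magal, Webb and Wu \cite{mww} on a diffusive vector-host model. They add up compartments to obtain a closed equation, show that the resulting limit system has a unique positive steady state by monotonicity and sublinearity, and return to the original system through persistence. Here, adding $S$ and $I$ gives a closed equation for the births and a limit problem for $\lambda$. We then show:
\begin{itemize}
\item[(a)] The limit problem has a unique positive steady state (section 3.1.1). Written in terms of the total infected fraction of a cohort, its steady state map is monotone and strictly sublinear, so Krasnosel'skii's argument \cite{kras} applies as in \cite{inaba,mww}.
\item[(b)] It has no other solution that is bounded, and bounded away from zero, in the past (section 3.1.2).
\item[(c)] The force of infection of \eqref{main}--\eqref{maini} stays away from zero (section 3.2).
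\end{itemize}
Step (b) cannot be done as in \cite{mww}, because our limit problem does not preserve order in time. This is a known difficulty for traits that change during life; see \cite{dit}. We use the Volterra function $x-1-\ln x$, as in \cite{mmw,mk,kwi}, with weights given by an adjoint eigenvector, as in \cite{gls,thieme11}. The new observation is that the weight of the susceptibles inherits the monotonicity (A4). Consequently ageing can only decrease the functional, whatever the mortality is.

In section 4, we determine which age profiles of infectivity make the separable SIR model stable for all susceptibilities and recovery rates. Section 5 contains some remarks. The appendix treats the characteristic equation of \eqref{KM}. It shows the mechanism behind (b) in a few lines.

\section{Disease free equilibrium}

In this section we assume only (A1)--(A3). We derive the limit problem, define $R_0$, and treat the case $R_0\le1$.

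Let $Z=\{1,\dots,n\}\times[0,\infty)$. We always write $z=(i,a)$, $y=(j,b)$ and $y\pm\tau=(j,b\pm\tau)$, and we abbreviate $F(y)=F_j(b)$, $K(z,y,\tau)=K_{ij}(a,b,\tau)$, and so on. Integration over $Z$ includes summation over the groups, and $\iint$ denotes integration over $(y,\tau)\in Z\times\R_+$. The norm $\|\cdot\|_\infty$ is the supremum norm, and $0/0=0$. Put
$$
\hat N(y)=\hat B_jF(y),\qquad \underline K_{ij}(b,\tau)=\underline\beta_{ij}(b,\tau)\hat N(y+\tau),\qquad \bar K(y,\tau)=A_j(\tau)\hat N(y+\tau).
$$
Then $\underline K\le K\le\bar K$. By (A1) and the inequality $\tau F_j(\tau)\le\int_0^\infty F_j$,
\begin{equation}\label{moment}
\iint\bar K<\infty,\qquad\int_0^\infty(1+\tau)A_j(\tau)F_j(\tau)\,d\tau<\infty .
\end{equation}
Let $Z_0=\{(j,b):b<\ell_j,\ \sigma_j(b)>0\}$. For every $z$, the product $K(z,y,\tau)\sigma(y)$ vanishes a.e.\ outside $Z_0\times\R_+$.

For a bounded Borel function $\lambda\ge0$ on $\R\times Z$, define
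$$
s[\lambda](t,y)=\exp\Big(-\int_0^b\sigma_j(\alpha)\lambda_j(t-b+\alpha,\alpha)\,d\alpha\Big),\qquad J[\lambda]=\sigma\lambda\,s[\lambda].
$$
The phase space $X$ consists of the pairs in $L^1_+(Z)\times L^1_+(Z\times\R_+)$ whose total age density $N_0$ vanishes a.e.\ on $\{F=0\}$. Its norm $\|\cdot\|$ is the sum of the two $L^1$ norms. We extend $\lambda$ and $B_j$ by zero to $t<0$. Along characteristics, the solution $w=(S,I)$ is given by
\begin{equation}\label{char}
\begin{aligned}
S(t,y)&=\begin{cases}B_j(t-b)F(y)\,s[\lambda](t,y),&b<t,\\ S_0(y-t)\frac{F(y)}{F(y-t)}\,s[\lambda](t,y),&b\ge t,\end{cases}\\
I(t,y,\tau)&=\begin{cases}(\sigma\lambda S)(t-\tau,y)\frac{F(y+\tau)}{F(y)},&\tau<t,\\ I_0(y,\tau-t)\frac{F(y+\tau)}{F(y+\tau-t)},&\tau\ge t.\end{cases}
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Inew}
I(t,y,\tau)=B_j(t-b-\tau)F(y+\tau)J[\lambda](t-\tau,y)\qquad\text{if }b+\tau<t .
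\end{equation}
The derivative of $s[\lambda]$ along a characteristic is $-J[\lambda]$, so $\lambda$ cancels when we add $S$ and $I$. We get $N(t,y)=B_j(t-b)F(y)$ for $b<t$ and $N(t,y)=N_0(y-t)F(y)/F(y-t)$ for $b\ge t$. Thus the births satisfy the closed equation
\begin{equation}\label{B}
B_j(t)=f_j\Big(\int_0^tm_j(a)F_j(a)B_j(t-a)\,da+\int_0^\infty m_j(a+t)N_{0,j}(a)\frac{F_j(a+t)}{F_j(a)}\,da\Big).
\end{equation}

This is a Volterra equation with a Lipschitz nonlinearity, and it has a unique solution. Given $B$, the formulas \eqref{char} and the last line of \eqref{main} define a map $\lambda\mapsto\tilde\lambda$ with
$$
0\le\tilde\lambda\le M:=\|\beta\|_\infty\Big(\|w_0\|+\sum_j\|f_j\|_\infty\int_0^\infty F_j\Big).
$$
For functions with values in $[0,M]$ and $t\le T$, it satisfies
$$
\|\tilde\lambda^1(t)-\tilde\lambda^2(t)\|_\infty\le C_T\int_0^t\sup_{[0,r]\times Z}|\lambda^1-\lambda^2|\,dr .
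$$
Picard iteration therefore gives a unique global solution $w\in C(\R_+;X)$. By Gronwall's inequality it depends continuously on $w_0$, uniformly on bounded time intervals.

We need an elementary positivity property of convolutions.

\begin{lemma}\label{l_conv}
Let $0\le\omega\in L^1(\R_+)\cap L^\infty(\R_+)$, $\omega\ne0$. There are $T_*>0$ and constants $c_T>0$ such that every bounded Borel $v\ge0$ with $v\ge\omega*v$ on $\R$ satisfies
$$
v(t)\ge c_T\int_{t-T}^{t-T_*}v(r)\,dr,\qquad t\in\R,\ T>T_* .
$$
\end{lemma}
\begin{proof}
The function $\omega*\omega$ is continuous, and it is positive on some interval $(\alpha_1,\alpha_2)$. So the convolution power $\omega^{*2k}$ is continuous and positive on $(k\alpha_1,k\alpha_2)$. These intervals cover a half-line $[T_*,\infty)$. Hence a finite sum of the powers has a positive minimum on $[T_*,T]$. It remains to note that $v\ge\omega^{*2k}*v$ for all $k$.
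\end{proof}

Let $X_1$ be the set of initial data for which no $B_j$ vanishes a.e. If all $f_j(0)>0$, then $X_1=X$.

\begin{lemma}\label{l_B}
If $w_0\in X_1$, then $B_j(t)\to\hat B_j$ as $t\to\infty$. Moreover, $\sup_{t\ge0}|B_j(t)-\hat B_j|\to0$ as $N_0\to\hat N$ in $L^1(Z)$.
\end{lemma}
\begin{proof}
We drop the index $j$. Write \eqref{B} as $B=\Phi(\omega*B+h_0)$, where $\Phi(v)=f(\rho v)$ and $\omega=mF/\rho$. Then $\int\omega=1$ and $0\le h_0(t)\to0$. By (A2), $\Phi(v)>v$ on $(0,\hat B)$ and $\Phi(v)<v$ on $(\hat B,\infty)$. Since $\limsup B\le\Phi(\limsup B)$ and $\liminf B\ge\Phi(\liminf B)$, the first claim follows once $\liminf B>0$.

We have $B\ge c\,\omega*B$ for some $c>0$. By Lemma \ref{l_conv}, $B$ has a positive lower bound on each compact subset of some half-line $[T_0,\infty)$. Fix $v_0\in(0,\hat B)$, put $\theta=v_0/\Phi(v_0)<1$, and choose $L>1$ with $\int_{1/L}^L\omega\ge\theta$. Choose $\delta\in(0,v_0]$ with $B\ge\delta$ on $[T_0,T_0+L]$. If $B\ge\delta$ on $[T_0,T]$ with $T\ge T_0+L$, then $B\ge\Phi(\theta\delta)\ge\delta$ on $[T,T+1/L]$. By induction, $B\ge\delta$ on $[T_0,\infty)$.

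For the second claim, let $0<\epsilon<\hat B$. If $N_0$ is close to $\hat N$, then $h_0(t)$ is uniformly close to $\hat B\int_t^\infty\omega$. Since $\Phi(\hat B-\epsilon)>\hat B-\epsilon$ and $\Phi(\hat B+\epsilon)<\hat B+\epsilon$, the Picard iterates for \eqref{B} starting from $\hat B$ then remain in $[\hat B-\epsilon,\hat B+\epsilon]$.
\end{proof}

Lemma \ref{l_B} and \eqref{Inew} lead to the \emph{limit problem}
\begin{equation}\label{limit}
\lambda(t,z)=\cT\lambda(t,z):=\iint K(z,y,\tau)J[\lambda](t-\tau,y)\,dy\,d\tau .
\end{equation}
An \emph{entire solution} is a bounded Borel $\lambda\ge0$ satisfying \eqref{limit} on all of $\R\times Z$. For each $z$ it is continuous in $t$, by the continuity of translation in $L^1$. Its state at time $0$ is
$$
w[\lambda]=\big(\hat N(y)s[\lambda](0,y),\ \hat N(y+\tau)J[\lambda](-\tau,y)\big)\in X,
$$
which has total age density $\hat N$. The disease free equilibrium is $E_1=w[0]=(\hat N,0)$. The next lemma takes the place of the theory of asymptotically autonomous semiflows used in \cite{mww}.

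\begin{lemma}\label{l_comp}
(i) Let $\lambda^k\ge0$ be uniformly bounded Borel functions on $\R\times Z$ such that $\|\lambda^k(t)-\cT\lambda^k(t)\|_\infty\to0$ for each $t$. Then there is an entire solution $\lambda$ such that, along a subsequence, $\|\lambda^k(t)-\lambda(t)\|_\infty\to0$ for each $t$, and $s[\lambda^k]\to s[\lambda]$ pointwise.

(ii) Let $w^k$ be solutions of \eqref{main}--\eqref{maini} whose initial data converge in $X$. Suppose that $t_k\to\infty$ and $B^k_j(t_k+t)\to\hat B_j$ for all $t$ and $j$. Then (i) applies to $\lambda^k(t_k+\cdot)$, and along the subsequence $w^k(t_k)\to w[\lambda]$ in $X$.
\end{lemma}
\begin{proof}
(i) A subsequence of $J[\lambda^k]$ converges weak-$*$ in $L^\infty(\R\times Z)$. Since $K(z,\cdot,\cdot)$ is integrable, $\cT\lambda^k$ converges at every point. Hence $\lambda^k$ converges at every point to some $\lambda$. By dominated convergence, $s[\lambda^k]\to s[\lambda]$ and $J[\lambda^k]\to J[\lambda]$ pointwise. The claim follows from
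$$
\|\cT\lambda^k(t)-\cT\lambda(t)\|_\infty\le\iint\bar K(y,\tau)\,\big|J[\lambda^k]-J[\lambda]\big|(t-\tau,y)\to0 .
$$

(ii) The bound $M$ can be taken independent of $k$. Let $U^k(t)=\int_ZN^k_0(y)F(y+t)/F(y)\,dy$ be the number of survivors from the initial population. As $N_0^k$ converges in $L^1$, we have $U^k(t_k+t)\to0$. By \eqref{Inew}, for $t>0$,
\begin{equation}\label{error}
\|\lambda^k(t)-\cT\lambda^k(t)\|_\infty\le\|\beta\|_\infty U^k(t)+M\|\sigma\|_\infty\iint\bar K(y,\tau)\Big|\frac{B_j^k(t-b-\tau)}{\hat B_j}-1\Big| .
\end{equation}
So (i) applies to the translates. By \eqref{char} and \eqref{Inew}, $w^k(t_k)\to w[\lambda]$ pointwise. Also $\|w^k(t_k)\|=\int_ZN^k(t_k)\to\int_Z\hat N=\|w[\lambda]\|$. Scheff\'e's lemma gives convergence in $X$.
\end{proof}

Let $\mathcal B$ be the Banach space of bounded Borel functions on $Z$, with positive cone $\mathcal B_+$. The next generation operator on $\mathcal B$ and the \emph{basic reproduction number} are
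$$
\cL\psi(z)=\int_ZQ(z,y)\sigma(y)\psi(y)\,dy,\qquad R_0=r(\cL),
$$
where $r$ denotes the spectral radius.

\begin{lemma}\label{l_L}
Let $\psi\in\mathcal B_+$.
\begin{enumerate}
\item[(i)] If $\psi>0$ a.e.\ on $Z_0$, then $\inf\cL\psi>0$.
\item[(ii)] If $\psi\ne0$ and $\psi=\cL(\vartheta\psi)$ for an everywhere positive $\vartheta\in\mathcal B$, then $\inf\psi>0$.
\item[(iii)] There is $\varphi\in\mathcal B$ with $\inf\varphi>0$ and $\cL\varphi=R_0\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\psi$ is not a.e.\ zero on the part of $Z_0$ in group $j$, and that $j\to i$. Then $\inf_a\cL\psi(i,a)>0$, because $K\ge\underline K$. Every $i$ receives an arrow, which gives (i). Following the chains in (A3) gives (ii).

By (i), $\inf\cL1>0$, so $R_0>0$. A bounded sequence $\psi_k$ has a subsequence converging weak-$*$ in $L^\infty(Z)$. Along it, $\cL\psi_k$ converges pointwise and boundedly, so $\cL^2\psi_k$ converges uniformly by \eqref{moment}. Thus $\cL^2$ is compact. By the Krein--Rutman theorem, a compact positive operator on a Banach lattice with positive spectral radius has that radius as an eigenvalue, with a nonnegative eigenvector. Let $\psi_0$ be such an eigenvector of $\cL^2$. Then $\varphi=R_0\psi_0+\cL\psi_0$ satisfies $\cL\varphi=R_0\varphi$, and $\inf\varphi>0$ by (ii).
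\end{proof}

The next proof compares a solution with multiples of $\varphi$, as is done for the critical case in \cite[section 4]{mww}.

\begin{theorem}\label{th_less}
Assume (A1)--(A3) and $R_0\le1$. Then $E_1$ is stable in $X$, and $w(t)\to E_1$ for every $w_0\in X_1$.
\end{theorem}
\begin{proof}
We first show that every entire solution $\lambda$ is zero. Suppose that $c=\sup_{\R\times Z}\lambda/\varphi>0$. Replacing $\lambda$ by a limit of its translates (Lemma \ref{l_comp}(i)), we may assume that $\lambda\le c\varphi$ and $\inf_z(c\varphi(z)-\lambda(0,z))=0$. Since $\varphi\ge\cL\varphi$,
$$
c\varphi(z)-\lambda(0,z)\ge\iint K(z,y,\tau)\big\{c\,\sigma(y)\varphi(y)-J[\lambda](-\tau,y)\big\}.
$$
The expression in braces is nonnegative. For $y\in Z_0$ it vanishes only where $\sigma\lambda>0$ and $s[\lambda]=1$. That set meets each characteristic in a null set, so it is null. Replacing $K$ by $\underline K$ and using (A3), we obtain a positive lower bound independent of $z$. This is a contradiction.

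If $w_0\in X_1$ and $t_k\to\infty$, Lemmas \ref{l_B} and \ref{l_comp}(ii) now show that a subsequence of $w(t_k)$ tends to $w[0]=E_1$. Hence $w(t)\to E_1$. If $E_1$ were unstable, there would be $\epsilon>0$, $w_0^k\to E_1$ and $t_k$ with $\|w^k(t_k)-E_1\|\ge\epsilon$. Continuous dependence forces $t_k\to\infty$, and the same two lemmas give a contradiction.
\end{proof}

\section{Global dynamics when $R_0>1$}

Throughout this section we assume (A1)--(A4) and $R_0>1$.

\subsection{The limit problem}

For $\lambda\in\mathcal B_+$, let $H_\lambda(y)=\int_0^b\sigma_j(\alpha)\lambda_j(\alpha)\,d\alpha$. The steady states of \eqref{limit} are the fixed points of
$$
G(\lambda)=\cL\big(\lambda e^{-H_\lambda}\big).
$$

\subsubsection{Uniqueness of the positive steady state}

\begin{lemma}\label{l_mono}
The map $G:\mathcal B_+\to\mathcal B_+$ is monotone and has bounded range.
\end{lemma}
\begin{proof}
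The function $Q_{ij}(a,\cdot)$ is nonincreasing, bounded and integrable. So there is a nonnegative measure $\nu_z$ on $Z$, with mass bounded independently of $z$, such that $Q(z,y)=\nu_z(\{j\}\times(b,\infty))$ for a.e.\ $y$. Since $\sigma\lambda e^{-H_\lambda}=\partial_b(1-e^{-H_\lambda})$, Tonelli's theorem gives
$$
G(\lambda)(z)=\int_Z\big(1-e^{-H_\lambda}\big)\,d\nu_z .
$$
Both assertions follow.
\end{proof}

\begin{lemma}\label{l_sub}
If $\inf\lambda>0$ and $0<\theta<1$, then $\inf\,(G(\theta\lambda)-\theta G(\lambda))>0$.
\end{lemma}
\begin{proof}
The difference equals $\theta\cL(\lambda(e^{-\theta H_\lambda}-e^{-H_\lambda}))$, and $H_\lambda>0$ a.e.\ on $Z_0$. Now apply Lemma \ref{l_L}(i).
\end{proof}

\begin{lemma}\label{l_unique}
Problem \eqref{limit} has exactly one nonzero steady state $\hat\lambda$, and $\inf\hat\lambda>0$.
\end{lemma}
\begin{proof}
By dominated convergence, $G(\epsilon\varphi)/\epsilon\to R_0\varphi$ uniformly as $\epsilon\to0$. So $G(\epsilon\varphi)\ge\epsilon\varphi$ for small $\epsilon$. By Lemma \ref{l_mono}, the iterates $G^k(\epsilon\varphi)$ increase and are bounded. Their pointwise limit is a fixed point.

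Let $\lambda^1,\lambda^2$ be nonzero fixed points. Both have a positive infimum by Lemma \ref{l_L}(ii). Put $\theta=\inf\lambda^2/\lambda^1>0$. If $\theta<1$, the last two lemmas give
$$
\lambda^2=G(\lambda^2)\ge G(\theta\lambda^1)\ge\theta\lambda^1+\delta
$$
for some $\delta>0$, contrary to the definition of $\theta$. Thus $\lambda^2\ge\lambda^1$, and by symmetry $\lambda^1=\lambda^2$.
\end{proof}

We write $\hat s=e^{-H_{\hat\lambda}}$, $\hat J=\sigma\hat\lambda\hat s$ and $E_2=w[\hat\lambda]$. Then $E_2$ is an equilibrium of \eqref{main}--\eqref{mainb}. By Lemmas \ref{l_comp}(ii) and \ref{l_unique}, $E_1$ and $E_2$ are the only equilibria in $X_1$.

\subsubsection{Entire solutions bounded away from zero}

For each $z$, the function
$$
p(z,y,\tau)=\frac{K(z,y,\tau)\hat J(y)}{\hat\lambda(z)}
$$
is a probability density in $(y,\tau)$, carried by $Z_0\times\R_+$. We first construct the weights of the Lyapunov functional.

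\begin{lemma}\label{l_weight}
There is a probability density $\pi$ on $Z$, positive a.e.\ on $Z_0$, such that
\begin{equation}\label{weight}
\pi=q\hat J,\qquad\text{where}\quad q(y):=\int_Z\frac{\pi(z)}{\hat\lambda(z)}Q(z,y)\,dz .
\end{equation}
The function $q$ is bounded, integrable and nonincreasing in $b$.
\end{lemma}
\begin{proof}
The Markov kernel $P(z,y)=\int_0^\infty p\,d\tau$ satisfies $P(z,y)\le C\hat J(y)$ for some $C$. The probability densities bounded by $C\hat J$ form a nonempty, convex, weakly compact subset of $L^1(Z)$. It is invariant under the linear map $\pi\mapsto\int_Z\pi(z)P(z,\cdot)\,dz$. A weak limit point of the Ces\`aro means of an orbit is a fixed point of this map, and this is \eqref{weight}. The properties of $q$ follow from \eqref{moment} and (A4).

If $\pi$ has positive mass in group $i$ and $j\to i$, then $q(j,b)>0$ for a.e.\ $b<\ell_j$. So $\pi>0$ a.e.\ on the part of $Z_0$ in group $j$. Following the arrows backwards, we reach every group.
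\end{proof}

Let $g(v)=v-1-\ln v$. This function is nonnegative, vanishes only at $v=1$, and satisfies
\begin{equation}\label{g}
g(v_1v_2)=g(v_1)+g(v_2)+(v_1-1)(v_2-1).
\end{equation}
Let $\lambda$ be an entire solution with
\begin{equation}\label{past}
\inf\{\lambda(t,z):t\le0,\ z\in Z\}>0 .
\end{equation}
For $t\le0$ put $x=\lambda/\hat\lambda$ and $u=s[\lambda]/\hat s$. Then \eqref{limit} becomes
\begin{equation}\label{mean}
x(t,z)=\iint p(z,y,\tau)\,(xu)(t-\tau,y)\,dy\,d\tau .
\end{equation}
Let $\Gamma(y,\tau)=\int_Z\pi(z)p(z,y,\tau)\,dz$, so that $\int_0^\infty\Gamma(y,\tau)\,d\tau=\pi(y)$. Define $V=V_1+V_2$ and $D$ by
\begin{align*}
V_1(t)&=\int_Zq(y)\hat s(y)\,g(u(t,y))\,dy,\\
V_2(t)&=\iint\Gamma(y,\tau)\int_{t-\tau}^tg\big((xu)(r,y)\big)\,dr\,dy\,d\tau,\\
D(t)&=\int_Z\pi(z)\iint p(z,y,\tau)\,g\Big(\frac{(xu)(t-\tau,y)}{x(t,z)}\Big)\,dy\,d\tau\,dz .
\end{align*}

\begin{lemma}\label{l_lyap}
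The function $V$ is bounded on $(-\infty,0]$, and
$$
V(t_2)-V(t_1)\le-\int_{t_1}^{t_2}D(t)\,dt,\qquad t_1<t_2\le0 .
$$
\end{lemma}
\begin{proof}
Let $\lambda$ and $\hat\lambda$ take values in $[c_1,c_2]\subset(0,\infty)$ for $t\le0$, and put $\Sigma(y)=\int_0^b\sigma_j$. Then $s[\lambda],\hat s\le e^{-c_1\Sigma}$ and $|\ln u|\le c_2\Sigma$. Since $g(v)\le v+|\ln v|$,
\begin{equation}\label{dom}
W:=\hat s\,g(u)\le C,\qquad\hat J\,\big(g(x)+g(xu)\big)\le C\sigma e^{-c_1\Sigma/2}\in L^1(Z).
\end{equation}
Also $\Gamma(y,\tau)\le C\hat J(y)A_j(\tau)F_j(\tau)$. By \eqref{moment}, $V$ is bounded and the integrals below converge absolutely.

Fix a group $j$ and a birth time $t_0<t_2$. Let a prime denote the derivative along the characteristic $b\mapsto(t_0+b,j,b)$. For a.e.\ $b$ we have $\hat s'=-\hat J$ and $u'=-\sigma\hat\lambda(x-1)u$. Hence, by \eqref{g},
$$
W'=-\hat J\,g(u)-\hat J\,(x-1)(u-1)=\hat J\,\big(g(x)-g(xu)\big).
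$$
The function $W$ is nonnegative and absolutely continuous along the characteristic, and $q$ is nonincreasing. Integration by parts therefore gives, for $b_1<b_2$,
\begin{equation}\label{parts}
\big[qW\big]_{b_1}^{b_2}=\int_{b_1}^{b_2}qW'\,db+\int_{b_1}^{b_2}W\,dq\le\int_{b_1}^{b_2}\pi\,\big(g(x)-g(xu)\big)\,db .
\end{equation}
Take $b_1=(t_1-t_0)^+$ and $b_2=t_2-t_0$, and note that $W=0$ at age zero. Integrating over $t_0<t_2$ and summing over $j$, we get
\begin{equation}\label{V1}
V_1(t_2)-V_1(t_1)\le\int_{t_1}^{t_2}\!\int_Z\pi(y)\big(g(x)-g(xu)\big)(t,y)\,dy\,dt .
\end{equation}
From the definition of $V_2$,
\begin{equation}\label{V2}
V_2(t_2)-V_2(t_1)=\int_{t_1}^{t_2}\Big(\int_Z\pi(y)\,g(xu)(t,y)\,dy-\iint\Gamma(y,\tau)\,g(xu)(t-\tau,y)\Big)dt .
\end{equation}
Finally, apply \eqref{g} with $v_1=x(t,z)$ and $v_2=(xu)(t-\tau,y)/x(t,z)$. By \eqref{mean}, $v_2$ has mean $1$ under $p(z,\cdot,\cdot)$. Therefore
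\begin{equation}\label{jensen}
\iint\Gamma(y,\tau)\,g(xu)(t-\tau,y)=\int_Z\pi(z)g(x(t,z))\,dz+D(t).
\end{equation}
Adding \eqref{V1} and \eqref{V2} and inserting \eqref{jensen} proves the lemma.
\end{proof}

\begin{lemma}\label{l_liou}
An entire solution satisfying \eqref{past} equals $\hat\lambda$ for all $t\le0$.
\end{lemma}
\begin{proof}
By Lemma \ref{l_lyap}, $\int_{-\infty}^0D<\infty$. By Lemma \ref{l_comp}(i), there are $t_k\to-\infty$ such that $\lambda(t_k+\cdot)$ converges to an entire solution $\tilde\lambda$, and $\inf\tilde\lambda>0$. We mark the quantities associated with $\tilde\lambda$ by a tilde. Fatou's lemma gives $\tilde D=0$ a.e.\ on $\R$. Thus, for a.e.\ $z\in Z_0$ and for $p(z,\cdot,\cdot)$-a.e.\ $(y,\tau)$,
$$
\tilde x(t+\tau,z)=(\tilde x\tilde u)(t,y)\qquad\text{for a.e. }t\in\R .
$$
Fix such a $z$, and choose $y$ for which this holds on a set of $\tau$ of positive measure. Every difference of two such $\tau$ is a period of the continuous function $\tilde x(\cdot,z)$. So this function has arbitrarily small periods, and it is constant.

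It follows that $J[\tilde\lambda](t,y)$ is independent of $t$ for a.e.\ $y\in Z_0$. By \eqref{limit}, $\tilde\lambda$ is a steady state, and Lemma \ref{l_unique} gives $\tilde\lambda=\hat\lambda$. By \eqref{dom}, \eqref{moment} and dominated convergence, $V(t_k)\to0$. Since $V$ is nonnegative and nonincreasing, $V=0$ on $(-\infty,0]$.

In particular $V_2(t)=0$ for every rational $t\le0$. This implies $xu=1$ a.e.\ on $(-\infty,0)\times Z_0$. By \eqref{mean}, $x=1$ for all $t\le0$.
\end{proof}

\subsection{Global stability of $E_2$}

A solution cannot approach $E_2$ if transmission stops altogether in finite time. Accordingly, we define
$$
X_0=\{w_0\in X_1:\ \text{there is no $T$ such that $\lambda S=0$ a.e.\ on }(T,\infty)\times Z_0\}.
$$
We shall use the lower bounds
$$
v_i(t):=\iint\underline\beta_{ij}(b,\tau)I(t,y,\tau)\,dy\,d\tau\le\inf_a\lambda_i(t,a).
$$
By \eqref{char} and Tonelli's theorem, for $T,\delta\ge0$,
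\begin{equation}\label{spread}
\int_{T+\delta}^\infty v_i(t)\,dt\ge\int_T^\infty\!\!\int_Z\frac{(\sigma\lambda S)(t,y)}{\hat N(y)}\int_\delta^\infty\underline K_{ij}(b,\tau)\,d\tau\,dy\,dt .
\end{equation}
The next lemma shows that only degenerate data are excluded from $X_0$.

\begin{lemma}\label{l_X0}
Suppose that $S_0>0$ a.e.\ on $\{F>0\}$ and that $\lambda$ is not a.e.\ zero on $\R_+\times Z_0$. Then $w_0\in X_0$. The second hypothesis holds, for instance, if $v_i(0)>0$ for some $i$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so small that $\int_\delta^\infty m_jF_j>0$ for all $j$, and $\int_0^\infty\!\int_\delta^\infty\underline K_{ij}\sigma_j\,d\tau\,db>0$ for all arrows $j\to i$. By \eqref{B} and induction in steps of length $\delta$, $B_j(t)>0$ for all $t\ge0$. So $w_0\in X_1$. Since $F>0$ on $Z_0$ by (A3), we also have $S>0$ a.e.\ on $\R_+\times Z_0$.

By \eqref{spread} with $0$ in place of $T$ and $\delta$, some $v_j$ is not a.e.\ zero. If $v_j$ is not a.e.\ zero on $(T,\infty)$ and $j\to i$, then \eqref{spread} and $\lambda_j\ge v_j$ show that $v_i$ is not a.e.\ zero on $(T+\delta,\infty)$. Repeating this step gives $w_0\in X_0$. The last assertion follows from the continuity of $v_i$.
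\end{proof}

\begin{lemma}\label{l_pers}
If $w_0\in X_0$, then $\liminf_{t\to\infty}\inf_z\lambda(t,z)>0$.
\end{lemma}
\begin{proof}
Put $\zeta(t)=\inf_z\lambda(t,z)/\varphi(z)$ and $\bar\sigma=\|\sigma\|_\infty$. Choose $\eta\in(0,1)$ with $\eta^3R_0\ge1$, and $T_0$ with $B_j(t)\ge\eta\hat B_j$ for all $j$ and $t\ge T_0$. Let $M_L(t)\le M$ be the supremum of $\lambda$ on $[t-L,t]\times Z$. By \eqref{Inew},
\begin{equation}\label{lower}
I(t,y,\tau)\ge\eta\,e^{-\bar\sigma LM_L(t)}\hat N(y+\tau)\sigma(y)\lambda(t-\tau,y)\qquad\text{if }b+\tau<L,\ t\ge T_0+L .
\end{equation}

\emph{Step 1. There are $T_1>0$ and constants $c_T>0$ such that}
\begin{equation}\label{s1}
\zeta(t)\ge c_T\int_{t-T}^{t-T_1}v(r)\,dr,\qquad t\in\R,\ T>T_1,
\end{equation}
\emph{where $v$ is $\sum_iv_i$, set equal to zero before a suitable time.}

Fix $L_0$ so large that, for every arrow $j\to i$, the function
$$
\omega_{ij}(\tau)=\eta\,e^{-\bar\sigma L_0M}\int_0^{(L_0-\tau)^+}\underline K_{ij}(b,\tau)\sigma_j(b)\,db
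$$
is not a.e.\ zero. It is bounded and supported in $[0,L_0]$. For the rest of the proof, set $v_i(t)=0$ for $t<T_0+L_0$. Then \eqref{lower} gives $v_i\ge\omega_{ij}*v_j$ on $\R$. Composing these inequalities along a chain from $j$ to itself, we see that Lemma \ref{l_conv} applies to each $v_j$, with a common $T_*$. Composing once more along a chain of at most $n$ arrows from $j$ to $i$, we get $v_i(t)\ge c_T'\int_{t-T}^{t-T_*-nL_0}v_j$ for all $i,j$. This proves \eqref{s1}.

Since $w_0\in X_0$, \eqref{spread} shows that $v$ is not a.e.\ zero. So $\zeta$ has a positive lower bound on each compact subset of some half-line.

\emph{Step 2. For each $\epsilon>0$ there are $d,\delta>0$ such that, for all large $t$,}
\begin{equation}\label{s2}
\|\lambda(t)\|_\infty\ge\epsilon\quad\Longrightarrow\quad\int_{t-d}^{t+d}v(r)\,dr\ge\delta .
\end{equation}

By (A3), as $d\to\infty$ the sets
$$
Z^{(d)}=\Big\{y\in Z_0:\ b<d,\ \sum_i\int_0^d\underline K_{ij}(b,\tau)\,d\tau>\frac1d\Big\}
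$$
increase to $Z_0$, up to a null set. Fix $d$ such that the integral of $M\bar\sigma\bar K$ over $(Z_0\times\R_+)\setminus(Z^{(d)}\times[0,d])$ is at most $\epsilon/4$. If $t$ is large and $\|\lambda(t)\|_\infty\ge\epsilon$, then $\|\cT\lambda(t)\|_\infty\ge\epsilon/2$ by \eqref{error}. Therefore
$$
\int_{t-d}^t\int_{Z^{(d)}}\sigma\lambda\,dy\,dr\ge\frac{\epsilon}{4\|\bar K\|_\infty}.
$$
By \eqref{lower} with $L=2d$, the integral $\int_{t-d}^{t+d}v$ is at least $\eta e^{-2\bar\sigma dM}/d$ times the left side. This proves \eqref{s2}.

\emph{Step 3. There are $L>1$, $\epsilon>0$ and $c_0\in(0,1)$ such that, for all large $t$,}
\begin{equation}\label{s3}
\zeta(t)\ge c_0\inf_{[t-L,\,t-1/L]}\zeta,\qquad\text{and}\qquad\zeta(t)\ge\inf_{[t-L,\,t-1/L]}\zeta\quad\text{if }M_L(t)\le\epsilon .
\end{equation}

By \eqref{moment} and Lemma \ref{l_L}(iii), we can choose $L$ such that the integral of $K(z,y,\tau)\sigma(y)\varphi(y)$ over $\{b+\tau<L,\ \tau>1/L\}$ is at least $\eta R_0\varphi(z)$ for all $z$. Then \eqref{lower} gives
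$$
\zeta(t)\ge\eta^2R_0\,e^{-\bar\sigma LM_L(t)}\inf_{[t-L,\,t-1/L]}\zeta .
$$
Take $c_0=e^{-\bar\sigma LM}$, and take $\epsilon$ with $e^{-\bar\sigma L\epsilon}\ge\eta$.

\emph{Step 4. Conclusion.}

Use the $\epsilon$ of Step 3 in Step 2, and put $T_2=T_1+d+L+1$. Fix $t_1$ so large that all the statements above hold for $t\ge t_1$, and let
$$
E=\{t_1\}\cup\{t\ge t_1:\|\lambda(t)\|_\infty\ge\epsilon\}.
$$
By Step 1 with $T=T_2+d$ and by \eqref{s2}, there is $\delta_1>0$ such that
$$
\zeta\ge\delta_1\quad\text{on }[t_*+T_2-L,\ t_*+T_2]\quad\text{for every }t_*\in E .
$$
Let $t\ge t_1+T_2$. Choose $t_*\in E$ with $t_*\le t-T_2$ such that $E$ does not meet $(t_*+1,t-T_2]$. Then $M_L(r)\le\epsilon$ whenever $t_*+T_2<r\le t-T_2$. The second inequality in \eqref{s3}, applied in steps of length $1/L$, extends the bound $\zeta\ge\delta_1$ up to the time $\max\{t_*+T_2,t-T_2\}$. From there, at most $LT_2+1$ applications of the first inequality reach $t$. Hence $\zeta(t)\ge c_0^{LT_2+1}\delta_1$.
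\end{proof}

Lemmas \ref{l_liou} and \ref{l_pers} now yield the main theorem.

\begin{theorem}\label{th_main}
Assume (A1)--(A4) and $R_0>1$. Then $E_2$ is the only equilibrium of \eqref{main}--\eqref{mainb} in $X_1$ other than $E_1$. It is stable in $X$, and for every $w_0\in X_0$,
$$
\lim_{t\to\infty}\|w(t)-E_2\|=0,\qquad\lim_{t\to\infty}\|\lambda(t)-\hat\lambda\|_\infty=0 .
$$
If $w_0\in X_1\setminus X_0$, then $w(t)\to E_1$.
\end{theorem}
\begin{proof}
Uniqueness was shown in section 3.1.1. Let $w_0\in X_0$ and $t_k\to\infty$. By Lemmas \ref{l_B} and \ref{l_comp}(ii), along a subsequence $\lambda(t_k+\cdot)$ tends to an entire solution $\tilde\lambda$, and $w(t_k)\to w[\tilde\lambda]$. By Lemma \ref{l_pers}, $\tilde\lambda$ satisfies \eqref{past}. So $w[\tilde\lambda]=E_2$ by Lemma \ref{l_liou}. This proves $w(t)\to E_2$. The second limit follows from
\begin{equation}\label{lip}
\|\lambda(t)-\hat\lambda\|_\infty\le\|\beta\|_\infty\|w(t)-E_2\| .
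\end{equation}

Suppose that $E_2$ is unstable. Then there are $\epsilon>0$ with $\|\beta\|_\infty\epsilon\le\frac12\inf\hat\lambda$, initial data $w_0^k\to E_2$, and first times $t_k$ at which $\|w^k(t_k)-E_2\|=\epsilon$. Continuous dependence gives $t_k\to\infty$. By \eqref{lip}, $\lambda^k\ge\frac12\inf\hat\lambda$ on $[0,t_k]\times Z$. By Lemmas \ref{l_B} and \ref{l_comp}(ii), a subsequence of $w^k(t_k)$ tends to $w[\tilde\lambda]$, where $\tilde\lambda$ is an entire solution satisfying \eqref{past}. Again $w[\tilde\lambda]=E_2$, which is a contradiction.

Finally, let $w_0\in X_1\setminus X_0$, and let $\lambda S=0$ a.e.\ on $(T,\infty)\times Z_0$. Only individuals infected before time $T$ contribute to $\lambda(t)$, and the number of them still alive tends to zero. So $\|\lambda(t)\|_\infty\to0$, and $w(t)\to E_1$ by Lemma \ref{l_comp}(ii).
\end{proof}

\begin{corollary}\label{cor}
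Let $F$ be any survival function with finite life expectancy, let $A\ge0$ be bounded and integrable, and suppose that $R_0>1$. Let $\lambda$ be the solution of \eqref{KM} for $t>0$ with a nonnegative, locally integrable history. Unless $\lambda$ vanishes a.e.\ on $\R_+$, it converges to the positive steady state $\hat\lambda$.
\end{corollary}
\begin{proof}
Take $n=1$, $f\equiv B$, $m\equiv\sigma\equiv1$, $\beta=\underline\beta=A(\tau)$ and $\ell=\sup\{b:Q(b)>0\}$. Then (A1)--(A4) hold. The formula for $w[\lambda]$, applied to the history, defines initial data with $N_0=BF$ and $S_0>0$ on $\{F>0\}$. For these data, \eqref{main}--\eqref{maini} is equivalent to \eqref{KM}. Now apply Lemma \ref{l_X0} and Theorem \ref{th_main}.
\end{proof}

\section{Instability without the monotonicity condition}

In this section we show that (A4) cannot be removed. Consider the SIR model with separable transmission:
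\begin{equation}\label{sir}
n=1,\qquad f\equiv1,\qquad\beta(a,b,\tau)=\chi(b+\tau)\,\gamma e^{-\gamma\tau}.
\end{equation}
Here $\gamma>0$ is the recovery rate, and the bounded function $\chi\ge0$ is the infectivity by current age. The force of infection does not depend on $a$, and $R_0=\int_0^\infty Q\sigma$. Let $\hat\lambda$ be a positive steady state. Inserting $\lambda=\hat\lambda(1+\epsilon e^{\kappa t})$ in \eqref{limit} and keeping the terms of order $\epsilon$ gives the characteristic equation
\begin{equation}\label{ce}
1=\iint p(b,\tau)\,e^{-\kappa\tau}\big(1-Y(b,\kappa)\big)\,db\,d\tau,\qquad Y(b,\kappa)=\int_0^b\hat\lambda\sigma(\alpha)e^{-\kappa(b-\alpha)}\,d\alpha .
\end{equation}
In \cite{thieme91,kuniya19}, instability is found when $\chi F$ is concentrated near one age. If the susceptibility is allowed to depend on age, any increase of $\chi F$ suffices.

\begin{theorem}\label{th_sharp}
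Consider \eqref{sir}, and suppose that $\psi=\chi F$ is right continuous.
\begin{enumerate}
\item[(i)] If $\psi$ is nonincreasing, the conclusions of Theorem \ref{th_main} hold for all $\gamma$ and all bounded $\sigma\ge0$ with $R_0>1$.
\item[(ii)] Otherwise, there are $\gamma$ and a bounded $\sigma\ge0$ such that $R_0>1$, a positive steady state exists, and \eqref{ce} has a root with positive real part.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The function $Q(b)=\int_0^\infty\psi(b+\tau)\gamma e^{-\gamma\tau}d\tau$ is nonincreasing, and (A3) holds with $\underline\beta=\beta$ and $\ell=\sup\{b:Q(b)>0\}$.

(ii) Choose $b_1<b_2$ with $\psi_1:=\psi(b_1)<\psi_2:=\psi(b_2)$, and put $d=b_2-b_1$. For $0<\epsilon<d$, let $h$ be the indicator function of $[b_1,b_1+\epsilon]\cup[b_2,b_2+\epsilon]$. Define
$$
\hat J(b)=h(b)e^{-\int_0^bh},\qquad\hat\lambda=\int_0^\infty Q\hat J\,db>0,\qquad\sigma=h/\hat\lambda .
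$$
Then $\hat\lambda$ is a steady state, and $R_0=\int Qh/\hat\lambda>1$. Neither $\hat J$ nor $Y$ depends on $\gamma$. After the substitution $\tau=\theta/\gamma$, the roots of \eqref{ce} with $\operatorname{Re}\kappa>0$ are the zeros of the holomorphic function
$$
\Delta_{\epsilon,\gamma}(\kappa)=\int_0^\infty\!\!\int_0^\infty\psi(b+\theta/\gamma)e^{-\theta}\hat J(b)\Big(1-e^{-\kappa\theta/\gamma}\big(1-Y(b,\kappa)\big)\Big)\,d\theta\,db .
$$
As $\gamma\to\infty$, it converges to $\Delta_\epsilon(\kappa)=\int_0^\infty\psi\hat JY\,db$, locally uniformly in $\operatorname{Re}\kappa>0$. For $0\le r\le1$,
$$
Y(b_1+\epsilon r,\kappa)=\epsilon r+O(\epsilon^2),\qquad Y(b_2+\epsilon r,\kappa)=\epsilon\,(r+e^{-\kappa d})+O(\epsilon^2),
$$
and $\hat J=1+O(\epsilon)$ on the support of $h$. Hence, locally uniformly as $\epsilon\to0$,
$$
\epsilon^{-2}\Delta_\epsilon(\kappa)\to\frac{\psi_1+\psi_2}{2}+\psi_2e^{-\kappa d}.
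$$
The limit vanishes when $e^{\kappa d}=-2\psi_2/(\psi_1+\psi_2)$. This number has modulus greater than $1$, so the limit has zeros with positive real part. By Hurwitz's theorem, so does $\Delta_\epsilon$ for small $\epsilon$. Fix such an $\epsilon$, with $\Delta_\epsilon\not\equiv0$. A second application of Hurwitz's theorem gives such a zero of $\Delta_{\epsilon,\gamma}$ for large $\gamma$.
\end{proof}

\section{Concluding remarks}

Under (A1)--(A4), the number $R_0$ determines the long time behavior of \eqref{main}--\eqref{maini}. In particular, no combination of a life span distribution and an infectivity profile produces sustained oscillations in \eqref{KM}. The susceptibility is unrestricted in Theorem \ref{th_main}, so its dependence on age cannot by itself destabilize $E_2$. Any unstable example satisfying (A1)--(A3) must violate (A4). We have not checked the parameters of \cite{and95} against these hypotheses.

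The theorem includes vector-host models. Take $n=2$ and $\beta_{11}=\beta_{22}=0$, and let $\beta_{12}$ and $\beta_{21}$ depend only on $\tau$. Then (A4) holds automatically. Thus we may allow permanent immunity in the hosts, senescence and density-dependent recruitment in the vectors, and arbitrary incubation periods in both. In contrast with \cite{mww}, susceptible hosts are depleted, but there is no spatial diffusion.

When the birth rates are constant, deaths caused by the disease can be absorbed into $\beta_{ij}$. When births depend on density, such deaths destroy the closed equation \eqref{B}, and our proof does not apply. It does not cover waning immunity either. Finally, Theorem \ref{th_sharp}(ii) concerns the linearization only; we do not construct periodic solutions.

\section{Appendix}

We give a direct proof that the characteristic equation of \eqref{KM} has no unstable root. Here $A$ need not be bounded. With $Q(b)=B\int_0^\infty A(\tau)F(b+\tau)\,d\tau$, the positive steady state is determined by $\int_0^\infty Q(b)e^{-\hat\lambda b}\,db=1$. The characteristic equation is \eqref{ce} with
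$$
p(b,\tau)=BA(\tau)F(b+\tau)e^{-\hat\lambda b},\qquad Y(b,\kappa)=\hat\lambda\int_0^be^{-\kappa\alpha}\,d\alpha .
$$

\begin{theorem}
Let $F$ be a survival function with finite life expectancy, let $0\le A\in L^1(\R_+)$, and suppose that $R_0>1$. Then the characteristic equation has no root with $\operatorname{Re}\kappa\ge0$.
\end{theorem}
\begin{proof}
Let $\operatorname{Re}\kappa\ge0$. Then $|Y|\le\hat\lambda b$, so all the integrals below converge. Since $\partial_bY=\hat\lambda-\kappa Y$,
$$
\partial_b\big(e^{-\hat\lambda b}|Y|^2\big)=\hat\lambda e^{-\hat\lambda b}\big(1-|1-Y|^2\big)-2\operatorname{Re}\kappa\;e^{-\hat\lambda b}|Y|^2 .
$$
As $Y=0$ at $b=0$, it follows that $\int_0^\ell e^{-\hat\lambda b}(1-|1-Y|^2)\,db\ge0$ for every $\ell$. The nonincreasing function $Q$ is a superposition, with nonnegative weights, of indicators of intervals $[0,\ell]$. Therefore
$$
\iint p\,|1-Y|^2=\int_0^\infty Qe^{-\hat\lambda b}|1-Y|^2\,db\le1 .
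$$

Put $\xi=e^{-\kappa\tau}(1-Y)$, so that $\iint p\,|\xi|^2\le1$. If $\kappa$ is a root, then $\iint p\,\xi=1$, and hence $\iint p\,|\xi-1|^2\le0$. So $\xi=1$ a.e.\ on $\{p>0\}$. Fixing a suitable $b$, we see that $e^{-\kappa\tau}$ is constant on a set of positive measure, which forces $\kappa=0$. But then $\xi=1-\hat\lambda b\ne1$ for $b>0$, a contradiction.
\end{proof}

\end{document}
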